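\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
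\newcommand{\ft}{\mathfrak{t}}
\newcommand{\db}{\bar\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\let\phi=\varphi

\title[Functions of exponential type on disconnected groups]
{Holomorphic functions of exponential type on complex Lie groups
with infinitely many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aristov decomposed the algebra $\cO_{exp}(G)$ of holomorphic functions
of exponential type on a connected complex Lie group $G$ into a tensor
product of three factors. We extend this theorem to all compactly
generated complex Lie groups, where a fourth factor appears and the
nilpotent factor becomes a H\"ormander algebra. Three auxiliary results
are proved on the way: (1)~a word length function can be replaced by a
strictly plurisubharmonic one; (2)~multiplication of the associated
Bergman spaces is surjective with uniform bounds; (3)~a word length
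function splits asymptotically into four summands. We also show that,
whenever $G$ has countably many components, the Arens-Michael envelope
of $\cO_{exp}(G)$ is the algebra of holomorphic functions on the quotient
of $G$ by its Banach-algebra linearizer. This proves two conjectures of
Aristov on holomorphic reflexivity.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex Lie group. Akbarov \cite{Ak08} calls $f\in\cO(G)$ a
function of exponential type if $|f|\le\omega$ for some locally bounded
submultiplicative function $\omega$ on~$G$. These functions are exactly
the coefficients of holomorphic representations in Banach spaces, and
they form a locally convex algebra $\cO_{exp}(G)$. For connected groups,
its structure was found by Aristov. After a reduction to the linear
case, his main theorem \cite[Th.~5.10]{Ar19} reads
\begin{equation}\label{old}
\cO_{exp}(G)\cong\cR(E)\Ptens\cO_{exp}(B/E)\Ptens\cR(L).
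\end{equation}
Here $G=B\rtimes L$ with $B$ simply connected solvable and $L$ linearly
complex reductive, $E$ is the exponential radical, $\cR$ stands for
regular functions, and $\Ptens$ is the complete projective tensor
product. He deduced that $\cO_{exp}(G)\to\cO(G)$ is an Arens-Michael
envelope for such~$G$, i.e., that $\cO(G)$ is the completion of
$\cO_{exp}(G)$ with respect to all continuous submultiplicative prenorms.
The purpose of this paper is to remove connectedness from both results.

The closest earlier work in this direction is \cite{Ar21}. There the
envelope theorem is extended to groups with finitely many components,
and it is shown to fail for some compactly generated groups whose
identity component $G_0$ is linear. The obstruction is the
\emph{Banach-algebra linearizer}, that is, the common kernel of all
holomorphic homomorphisms from $G$ to the groups of invertible elements
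of Banach algebras. We denote it by $\Lambda(G)$. Aristov conjectured
that a compactly generated Stein group has no other obstruction:
$\cO(G)$ should be holomorphically reflexive whenever $\Lambda(G)=\{1\}$
\cite[Conj.~1.5]{Ar21}. He also conjectured that the dual of
$\cO_{exp}(G)$ is holomorphically reflexive for every compactly
generated~$G$ [ibid., Conj.~1.6]. The classes for which the first
conjecture was known, as listed in [ibid.], are abelian groups, discrete
groups, and groups with finitely many components; see also the
discussion in \cite[Sect.~1]{Ak20}. The later results that I know of
concern either connected groups \cite{ArLen,ArSm,ArDen} or, with
modified duality schemes, zero-dimensional ones \cite{Ak20,ArLF}.

Our main result, Theorem~\ref{main}, treats an arbitrary compactly
generated~$G$. One may assume that $\Lambda(G)=\{1\}$, and then, for a
suitable decomposition $G_0=B\rtimes L$,
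\begin{equation}\label{new}
\cO_{exp}(G)\cong
\cR(E)\Ptens\cO_{[\lambda]}(B/E)\Ptens\cR(L)\Ptens\cO_{exp}(G/G_0).
\end{equation}
The second factor consists of the holomorphic functions bounded by
$Ce^{C\lambda}$, where $\lambda$ is induced on $B/E$ by the word length
of~$G$. For connected $G$ this is \eqref{old}. Next, in
Theorem~\ref{envelope} we prove that the Arens-Michael envelope of
$\cO_{exp}(G)$ is $\cO(G/\Lambda(G))$ for every $G$ with countably many
components, compactly generated or not. Both conjectures follow. The
countability assumption cannot be dropped (Example~\ref{exsym}).

The new difficulty is that $G_0$ may be badly distorted in~$G$. In
Example~\ref{exhall} we have $G_0=\CC$ and $\Lambda(G)=\{1\}$, but the
point $e^{k^2}$ has word length at most $4k+4$. So no non-constant
polynomial on $G_0$ extends to a function of exponential type, whereas
the arguments for the envelope in \cite{Ar19,Ar21} go through a dense
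subalgebra of regular functions. We construct the necessary functions by
solving the $\db$-equation instead.

The analytic tools are classical: H\"ormander's $L^2$-estimates, used as
in the theory of his algebras $A_p$ \cite{Ho67}, the H\"ormander--Bombieri
weights with a logarithmic pole, an extremal function of Siciak type,
and approximation of Bernstein--Walsh type. The idea of studying
multiplication by extension from the diagonal is also known; see
Finski's work \cite{Fi1,Fi2} on norms on section rings of compact
manifolds. In our setting, subadditivity of the weight takes the place
of compactness.

\section{Length functions and the Banach-algebra linearizer}

Except in Example~\ref{exsym}, all Lie groups have at most countably many
components. We write $\mu$ for a left Haar measure and $C$ for constants
that may change from line to line. In this paper a \emph{length function}
is a locally bounded $\ell\colon G\to[0,\infty)$ such that
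$$
\ell(gh)\le\ell(g)+\ell(h),\qquad \ell(g^{-1})=\ell(g).
$$
We do not require that $\ell(1)=0$. The notation $a\lesssim b$ means
$a\le Cb+C$, and $a\simeq b$ means $a\lesssim b\lesssim a$. Word length
functions are taken with respect to compact symmetric generating
neighbourhoods of~$1$. If $\ell$ is a word length function, then
$\ell'\lesssim\ell$ for every length function~$\ell'$.

For $n\in\N$, let $X^n_\ell$ be the Banach space of $f\in\cO(G)$ with
finite norm $\sup|f|e^{-n\ell}$, and put
$$
\cO_{[\ell]}(G):=\varinjlim_n X^n_\ell .
$$
(In \cite{Ar19} this algebra is denoted by $\cO_{\omega^\infty}(G)$, where
$\omega=e^\ell$.) A submultiplicative weight $\omega$ is majorized by
$e^\ell$ with $\ell(g)=\log\max\{1,\omega(g),\omega(g^{-1})\}$. Hence
$\cO_{exp}(G)=\varinjlim_\ell\cO_{[\ell]}(G)$ as a locally convex space,
and $\cO_{exp}(G)=\cO_{[\ell]}(G)$ when $\ell$ is a word length function.
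For a Borel length function $\ell$ we also use the Hilbert spaces
$$
H^n_\ell:=\cO(G)\cap L^2(G,e^{-2n\ell}\mu).
$$

On both $X^n_\ell$ and $H^n_\ell$, the left regular representation
$(\pi(g)f)(x)=f(g^{-1}x)$ satisfies
\begin{equation}\label{regular}
\|\pi(g)\|\le e^{n\ell(g)}.
\end{equation}
It is holomorphic in the operator norm. Indeed, it is locally bounded,
and its compositions with the separating family of functionals
$a\mapsto(af)(x)$ are holomorphic; this suffices by \cite[Th.~3.1]{AN}.

\begin{df}
A length function $\ell$ is \emph{tame} if each ball $\{\ell\le r\}$ is
compact and is covered by at most $Ce^{Cr}$ left translates of a fixed
compact neighbourhood of~$1$. It is \emph{ample} if $\cO_{[\ell]}(G)$
contains a system of local coordinates at~$1$.
\end{df}

Tameness does not depend on the neighbourhood. A tame $\ell$ is lower
semicontinuous, and $e^{-c\ell}$ is integrable for large~$c$. If $\ell$ is
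ample, then, by translation, a single space $X^n_\ell$ contains local
coordinates at every point.

\begin{lm}\label{tame}
\emph{(A)} Word length functions are tame.

\emph{(B)} Every length function is majorized by a tame one.

\emph{(C)} If $\ell$ is tame, then so are its restriction to a closed
subgroup $N$ and, when $N$ is normal, the function
$\bar\ell(gN):=\inf\ell(gN)$ on $G/N$.
\end{lm}

\begin{proof}
(A) If $U^2\subset FU$ with $F$ finite, then $U^n\subset F^{n-1}U$.

(B) (Cf.\ \cite{HP}.) Let $\ell'$ be given. Take compact symmetric
neighbourhoods $U=S_1\subset S_2\subset\cdots$ of $1$ whose interiors
cover~$G$, finite sets $F_j$ with $US_j\subset F_jU$, and positive
integers $w_j\ge\sup_{S_j}\ell'$ with $\sum_j|F_j|e^{-w_j}\le1/2$. Put
$$
\ell(g):=\min\{w_{j_1}+\dots+w_{j_m}:\ m\ge1,\
g\in S_{j_1}\cdots S_{j_m}\}.
$$
This is a length function and $\ell'\le\ell$. Its balls are compact
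because $w_j\to\infty$. Since
$S_{j_1}\cdots S_{j_m}\subset F_{j_1}\cdots F_{j_m}U$, the ball of
radius $r$ is covered by at most
$e^r\sum_{m\ge1}(\sum_j|F_j|e^{-w_j})^m\le e^r$ translates of~$U$.

(C) If $y\in xU\cap N$, then $xU\cap N\subset y(U^{-1}U\cap N)$. This
settles the restriction. The infimum defining $\bar\ell$ is attained, so
the balls of $\bar\ell$ are the images of those of~$\ell$.
\end{proof}

\begin{lm}\label{HS}
Let $\ell$ be a Borel length function. Then $H^n_\ell\subset X^n_\ell$
continuously, and an orthonormal basis $(e_j)$ of $H^n_\ell$ satisfies
\begin{equation}\label{kernel}
\sum_j|e_j(x)|^2=\sup\{|f(x)|^2:\ \|f\|_{H^n_\ell}\le1\}
\le C_ne^{2n\ell(x)}.
\end{equation}
If $c\in\N$ and $e^{-2c\ell}$ is integrable, then
$X^n_\ell\subset H^{n+c}_\ell$ continuously, and the inclusion
$H^n_\ell\to H^{n+c}_\ell$ is a Hilbert--Schmidt operator.
\end{lm}

\begin{proof}
Let $U$ be a compact neighbourhood of~$1$. The mean value inequality and
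left invariance give $|f(x)|^2\le C\int_{xU}|f|^2d\mu$. Since
$\ell\le\ell(x)+\sup_U\ell$ on $xU$, we get the first assertion. The
second is clear, and the third follows by integrating \eqref{kernel}
against $e^{-2(n+c)\ell}\mu$.
\end{proof}

The subgroup $\Lambda(G)$ is closed and normal. Its Lie algebra is the
intersection of the kernels of the differentials of holomorphic
representations in Banach spaces, so it is a complex subgroup. Clearly
$G/\Lambda(G)$ has trivial Banach-algebra linearizer. For compactly
generated groups, part~(A) below is contained in \cite[Th.~3.4]{Ar21}.

\begin{pr}\label{reduction}
\emph{(A)} The quotient map induces a topological isomorphism
$\cO_{exp}(G/\Lambda(G))\cong\cO_{exp}(G)$.

\emph{(B)} If $\Lambda(G)$ is discrete, then every length function on
$G$ is majorized by a tame ample one. If $G$ is also compactly generated,
then a word length function is tame and ample.

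\emph{(C)} A group with an ample length function is a Stein group.
\end{pr}

\begin{proof}
(A) The regular representation on $X^n_\ell$ is trivial on $\Lambda(G)$.
So $X^n_\ell$ is isometric to $X^n_{\bar\ell}$, where $\bar\ell$ is the
quotient length function. Every length function on $G/\Lambda(G)$ is of
the form~$\bar\ell$.

(B) Since $\dim G<\infty$, some finite direct sum $\pi$ of holomorphic
representations has injective differential. Its coefficients include
local coordinates at~$1$, so
$\log\max\{1,\|\pi(g)\|,\|\pi(g^{-1})\|\}$ is ample. Any length function
dominating it is ample too. Now use Lemma~\ref{tame}.

(C) By \cite{Mo}, the identity component of the centre of $G_0$ has the
form $\CC^a\times(\CC^\times)^b\times M$, where all holomorphic functions
on $M$ are constant. Ampleness forces $M=\{1\}$. By the
Matsushima--Morimoto theorem \cite{MM}, this means that $G_0$ is Stein.
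\end{proof}

\section{Plurisubharmonic length functions}

We abbreviate `plurisubharmonic' to `psh'. The next theorem turns
$\cO_{[\ell]}(G)$ into an algebra to which $L^2$-methods apply.

\begin{thm}\label{psh}
Let $\ell$ be a tame ample length function on $G$. Then there is a smooth
strictly psh length function $\phi\lesssim\ell$ such that $e^{-\phi}$ is
integrable, the balls of $\phi$ are compact, and
$\cO_{[\ell]}(G)=\cO_{[\phi]}(G)$ as locally convex algebras.
\end{thm}

We use H\"ormander's estimate in the following form. Let $M$ be a Stein
group, $\psi$ a smooth strictly psh function on $M$, and $w$ a locally
integrable psh function. For a smooth $\db$-closed $(0,1)$-form $\beta$,
there is a function $v$ with $\db v=\beta$ and
\begin{equation}\label{L2}
\int_M|v|^2e^{-\psi-w}\,d\mu\le
C\int_M|\beta|_\psi^2\,e^{-\psi-w}\,d\mu,
\end{equation}
provided that the right-hand side is finite. Here $|\cdot|_\psi$ refers
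to the K\"ahler metric $i\partial\db\psi$, and $C$ depends only on
normalizations. This is \cite[Cor.~5.3]{De}, applied on each component to
$\Omega\wedge\beta$, where $\Omega$ is a non-zero left invariant
holomorphic form of top degree; note that $\mu$ is a multiple of
$\Omega\wedge\bar\Omega$.

\begin{lm}\label{extension}
Let $\phi$ be a smooth strictly psh function on a Stein group~$G$. There
are $N\in\N$, $C>0$, and a compact neighbourhood $V$ of $1$ with the
following property. Let $M$ be a Stein group, $\psi$ a smooth strictly
psh function on $M$, and $w$ a smooth psh function on $M\times G$. If
$f\in\cO(M)$ and
$$
I:=\int_{M\times V}|f(x)|^2e^{-\psi(x)-w(x,t)}\,d\mu(x)\,d\mu(t)<\infty,
$$
then there is $F\in\cO(M\times G)$ such that $F(x,1)=f(x)$ and
$$
\int_{M\times G}|F(x,t)|^2e^{-\psi(x)-w(x,t)-2N\phi(t)}\,
d\mu(x)\,d\mu(t)\le CI.
$$
\end{lm}

\begin{proof}
Let $d=\dim G$. If $d=0$, extend $f$ by zero. Otherwise take a chart $z$
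centred at $1$, a compact neighbourhood $V$ of $1$ inside it on which
$|z|\le1$, and a smooth $\chi\colon G\to[0,1]$ supported in $V$ and equal
to $1$ near~$1$. The function $\vartheta:=2d\,\chi\log|z|\le0$ is psh
near~$1$, smooth elsewhere, and compactly supported. Choose $N$ so that
$(2N-1)\phi+\vartheta$ is psh.

Apply \eqref{L2} on $M\times G$ to $\beta=f(x)\db\chi(t)$, the strictly
psh function $\psi(x)+\phi(t)$, and the psh function
$w(x,t)+(2N-1)\phi(t)+\vartheta(t)$. The metric is a product, so the norm
of $\beta$ is $|f(x)|\,|\db\chi(t)|_\phi$. Moreover, $\phi$ and
$\vartheta$ are bounded on the support of $\db\chi$. Thus we obtain $v$
with $\db v=\beta$ and
$$
\int_{M\times G}|v|^2e^{-\psi-w-2N\phi-\vartheta}\le CI,
$$
where $C$ does not depend on $M$, $\psi$, $w$, or~$f$. Near
$M\times\{1\}$, the function $v$ is holomorphic and $|v|^2|z|^{-2d}$ is
locally integrable. Hence $v(x,1)=0$. Since $e^{-\vartheta}\ge1$, the
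function $F:=\chi f-v$ has the required properties.
\end{proof}

\begin{lm}\label{minorant}
If $\ell$ is ample, then there is a smooth strictly psh length function
$\phi\le\ell+C$ such that $X^n_\phi=X^n_\ell$, with equivalent norms, for
every~$n$.
\end{lm}

\begin{proof}
Consider the extremal function
$$
u(x):=\sup\{n^{-1}\log^+|f(x)|:\ n\in\N,\ f\in\cO(G),\
|f|\le e^{n\ell}\}.
$$
Then $0\le u\le\ell$, $u(x^{-1})=u(x)$, and
$\sup|f|e^{-nu}=\sup|f|e^{-n\ell}$ for all $f\in\cO(G)$. If
$|f|\le e^{n\ell}$, then $|f(xy)|\le e^{n\ell(x)}e^{n\ell(y)}$. Using the
equality of the suprema first in $x$ and then in~$y$, we get
$|f(xy)|\le e^{nu(x)}e^{nu(y)}$. So $u$ is a length function and
$X^n_u=X^n_\ell$. It remains to modify $u$ by a bounded function.

The upper semicontinuous regularization $u^*$ is psh. For a smooth
compactly supported probability density $\kappa$, the function
$u_1(x):=\int u^*(xy)\kappa(y)\,d\mu(y)$ is smooth and psh. Since
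$|u(xy)-u(x)|\le\ell(y)$, both $u^*-u$ and $u_1-u$ are bounded.

Choose $n$ and a sequence $(f_j)_{j\ge1}$ in the unit ball of $X^n_\ell$
whose differentials span every cotangent space. Then $(2^{-j/2}f_j)_j$ is
a holomorphic immersion into a Hilbert space. So
$u_2:=\log(1+\sum_j2^{-j}|f_j|^2)$ is smooth and strictly psh, and
$u_2\le2nu+\log2$. The Levi form of $\log(e^a+e^b)$ is at least a convex
combination, with positive coefficients, of the Levi forms of $a$
and~$b$. Therefore
$$
u_3:=\frac1{2n}\log(e^{2nu_1}+e^{u_2})
$$
is smooth and strictly psh, and $|u_3-u|\le D$ for some~$D$. Put
$$
\phi(x):=\tfrac12\bigl(u_3(x)+u_3(x^{-1})\bigr)+3D.
$$
Then $u+2D\le\phi\le u+4D$, which implies that $\phi$ is subadditive.
\end{proof}

So far nothing prevents $\phi$ from being bounded along a divergent
sequence. We exclude this by comparing two Bergman kernels.

\begin{proof}[Proof of Theorem~\ref{psh}]
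The group $G$ is Stein by Proposition~\ref{reduction}(C). Take $\phi$
from Lemma~\ref{minorant}. Lemma~\ref{extension} with $M=\{1\}$ gives $N$
and $f_0\in H:=H^N_\phi$ with $f_0(1)=1$. The translate
$f_0(x^{-1}\,\cdot\,)$ equals $1$ at $x$ and, by \eqref{regular}, has norm
at most $e^{N\phi(x)}\|f_0\|$. Hence
\begin{equation}\label{lower}
K(x):=\sup\{|f(x)|^2:\ \|f\|_H\le1\}\ge C^{-1}e^{-2N\phi(x)}.
\end{equation}

We have $K\le Ce^{2N\phi}\le Ce^{2N\ell}$, and $\ell$ is tame. So the
inclusion $H\to H^n_\ell$ is Hilbert--Schmidt for some~$n$. Choose an
orthonormal basis $(e_j)$ of $H$ that is orthogonal in $H^n_\ell$, and let
$s_j>0$ be the norm of $e_j$ in $H^n_\ell$. The function
$Q:=\sum_js_j^2|e_j|^2$ satisfies
$$
\int Qe^{-2N\phi}\,d\mu=\sum_js_j^2<\infty.
$$
On the other hand, $(e_j/s_j)$ is an orthonormal system in $H^n_\ell$, and
$H^n_\ell$ embeds continuously into $X^n_\ell=X^n_\phi$. By Bessel's
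inequality, $\sum_js_j^{-2}|e_j|^2\le Ce^{2n\phi}$. Now \eqref{lower} and
the Cauchy--Schwarz inequality yield
$$
e^{-4N\phi}\le C\Bigl(\sum_j|e_j|^2\Bigr)^2
\le CQ\sum_js_j^{-2}|e_j|^2\le CQe^{2n\phi}.
$$
Thus $e^{-(6N+2n)\phi}\le CQe^{-2N\phi}$ is integrable. Replace $\phi$ by
$(6N+2n)\phi$; this does not change $\cO_{[\phi]}(G)$.

Finally, let $U$ be a compact neighbourhood of~$1$. A non-compact ball of
$\phi$ would contain an infinite sequence $(x_j)$ with the sets $x_jU$
pairwise disjoint. Then $\phi$ would be bounded on their union, which has
infinite measure. This contradicts the integrability of $e^{-\phi}$.
\end{proof}

\section{Submultiplicative prenorms}\label{secpre}

In this section we compute the envelope for a single length function.

\begin{thm}\label{envell}
If $\ell$ is a tame ample length function on $G$, then
$\cO_{[\ell]}(G)$ is dense in $\cO(G)$, and every continuous
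submultiplicative prenorm on $\cO_{[\ell]}(G)$ is continuous in the
topology of uniform convergence on compact sets.
\end{thm}

Fix $\phi$ as in Theorem~\ref{psh}, and take $N$ and $V$ from
Lemma~\ref{extension} for this~$\phi$. Write $H^k:=H^k_\phi$ and let
$\|\cdot\|_k$ be the norm of $L^2(G,e^{-2k\phi}\mu)$. Then
$\|\cdot\|_{k+1}\le\|\cdot\|_k$, and $\cO_{[\ell]}(G)=\varinjlim H^k$ by
Lemma~\ref{HS}. Put $m:=2N+1$ and fix an orthonormal basis $(e_j)$
of~$H^m$.

\begin{lm}\label{factor}
There is $C_0$, independent of $k$, such that for $k>N$ every
$f\in H^{k+1}$ can be written as
$$
f=\sum_jf_je_j,\qquad\text{where } f_j\in H^k\text{ and }
\sum_j\|f_j\|_k^2\le C_0^2\|f\|_{k+1}^2.
$$
The series converges in $X^{k+m}_\phi$.
\end{lm}

\begin{proof}
Apply Lemma~\ref{extension} with
$$
M=G,\qquad\psi(x)=2(k-N)\phi(x),\qquad w(x,t)=2(N+1)\phi(xt).
$$
For $t\in V$ we have
$\psi(x)+w(x,t)\ge2(k+1)\phi(x)-2(N+1)\max_V\phi$. So
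$I\le C\|f\|_{k+1}^2$ with $C$ independent of~$k$. Let $F$ be the
resulting extension and put $\Phi(x,y):=F(x,x^{-1}y)$, so that
$\Phi(x,x)=f(x)$. The substitution $t=x^{-1}y$ preserves the measure, and
$$
2(k-N)\phi(x)+2(N+1)\phi(y)+2N\phi(x^{-1}y)\le2k\phi(x)+2m\phi(y).
$$
Consequently
$$
\int_{G\times G}|\Phi(x,y)|^2e^{-2k\phi(x)-2m\phi(y)}\,d\mu(x)\,d\mu(y)
\le C_0^2\|f\|_{k+1}^2
$$
with $C_0$ independent of $k$. The Bergman space of a product weight is
the Hilbert tensor product of the two Bergman spaces. So
$\Phi(x,y)=\sum_jf_j(x)e_j(y)$, where $\sum_j\|f_j\|_k^2$ equals the last
integral. Set $y=x$. The assertion on convergence follows from
\eqref{kernel}, which gives
$$
\Bigl|\sum_{j>J}f_je_j\Bigr|\le
C_k\Bigl(\sum_{j>J}\|f_j\|_k^2\Bigr)^{1/2}e^{(k+m)\phi}
$$
for every $J$.
\end{proof}

\begin{lm}\label{growth}
For a continuous submultiplicative prenorm $p$ on $\cO_{[\ell]}(G)$, there
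is $R\ge1$ such that $p(f)\le R^k\|f\|_k$ for all $k\ge1$ and $f\in H^k$.
\end{lm}

\begin{proof}
Let $c_k<\infty$ be the supremum of $p$ on the unit ball of $H^k$. The
inclusion $H^m\to H^{m+1}$ is Hilbert--Schmidt by Lemma~\ref{HS}, so
$$
S^2:=\sum_jp(e_j)^2\le c_{m+1}^2\sum_j\|e_j\|_{m+1}^2<\infty.
$$
For $k>N$ and $f\in H^{k+1}$, Lemma~\ref{factor} gives
$$
p(f)\le\sum_jp(f_j)p(e_j)\le c_kC_0S\,\|f\|_{k+1}.
$$
Thus $c_{k+1}\le C_0Sc_k$ for all $k>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{envell}]
Let $r>0$. Choose a smooth $\chi\colon G\to[0,1]$ with compact support $K$
that equals $1$ near $\{\phi\le r\}$, and write $|f|_K:=\sup_K|f|$. For
$f\in\cO(G)$ and $k\ge1$, solve $\db v_k=f\db\chi$ by \eqref{L2} with
$\psi=\phi$ and $w=(2k-1)\phi$. Since $\phi\ge r$ on the support of
$\db\chi$, we obtain
\begin{equation}\label{approx}
h_k:=\chi f-v_k\in H^k,\qquad\|v_k\|_k\le Ce^{-kr}|f|_K,
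\end{equation}
where $C$ depends on $\chi$ but not on $k$ or~$f$.

On the open set $W:=\{\phi<r-1\}$ we have $f-h_k=v_k$, and
$$
\int_W|v_k|^2d\mu\le e^{2k(r-1)}\|v_k\|_k^2\to0.
$$
So $h_k\to f$ uniformly on compact subsets of~$W$. As $r$ is arbitrary,
this proves the density.

Now let $p$ and $R$ be as in Lemma~\ref{growth}, and fix $r$ with
$e^r\ge2R$. By \eqref{approx}, $\|h_1\|_1\le C|f|_K$ and
$\|h_{k+1}-h_k\|_{k+1}\le Ce^{-kr}|f|_K$. Therefore
$$
p(h_n)\le CR|f|_K+\sum_{k<n}CR^{k+1}e^{-kr}|f|_K\le C'|f|_K
$$
with $C'$ independent of $n$ and $f$. Suppose that
$f\in\cO_{[\ell]}(G)$, say $f\in H^{k_0}$. For $k\ge k_0$ we have
$\|(1-\chi)f\|_k\le e^{-(k-k_0)r}\|f\|_{k_0}$, whence
$$
p(f-h_k)\le R^k\bigl(\|(1-\chi)f\|_k+\|v_k\|_k\bigr)\to0.
$$
It follows that $p(f)\le C'|f|_K$.
\end{proof}

\section{Asymptotic decomposition of a word length function}

Throughout this section $G$ is compactly generated, $\Lambda(G)=\{1\}$,
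$\Gamma:=G/G_0$, and $\ell$ is a word length function on~$G$. A word
length function on another group $M$ is denoted by~$\ell_M$. Lie algebras
are denoted by the corresponding Gothic letters.

We take the following facts from the connected case. Holomorphic
homomorphisms to Banach algebras separate the points of $G_0$, so $G_0$ is
linear \cite[Th.~2.2]{Ar19}. Hence $G_0=B\rtimes L$ with $B$ simply
connected solvable and $L$ connected linearly complex reductive
\cite[Th.~16.3.7]{HN}. A \emph{decomposition} of $G_0$ will always mean
one of this kind. The exponential radical $E$ of $G_0$ is the normal
complex Lie subgroup such that $G_0/E$ is the largest quotient locally
isomorphic to the product of a nilpotent and a semisimple group. For any
decomposition, $E\subset B$, and both $E$ and $B/E$ are simply connected
nilpotent \cite[Prs.~3.11, 3.13, Th.~3.14]{Ar19}. Put
$\ell_0:=\log(1+\ell_E)$. Since $\ell\lesssim\ell_{G_0}$ on $G_0$, it
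follows from [ibid., Pr.~4.6, Lem.~4.7] that
\begin{equation}\label{distortion}
\ell(\exp\eta)\lesssim\log(1+\|\eta\|)\simeq\ell_0(\exp\eta)
\qquad(\eta\in\fe).
\end{equation}
For a coset $h\in B/E$ put
\begin{equation}\label{lambda}
\lambda(h):=\min\{\ell(b):\ b\in h\}.
\end{equation}
By Lemma~\ref{tame}, $\lambda$ is a tame length function on $B/E$.

\begin{thm}\label{length}
There are a decomposition $G_0=B\rtimes L$, a holomorphic section
$\sigma\colon B/E\to B$, and representatives $g_\gamma$ of the components
$\gamma\in\Gamma$ such that
$$
\tau\colon E\times B/E\times L\times\Gamma\to G\colon
(e,h,l,\gamma)\mapsto e\,\sigma(h)\,l\,g_\gamma
$$
is biholomorphic, $\ell\circ\sigma\simeq\lambda$, and
$$
\ell(\tau(e,h,l,\gamma))\simeq
\ell_0(e)+\lambda(h)+\ell_L(l)+\ell_\Gamma(\gamma).
$$
\end{thm}

In contrast with \cite[Th.~4.1]{Ar19}, not every decomposition will do
(Example~\ref{exchoice}). We extract both $B$ and $\sigma$ from a
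representation. By Proposition~\ref{reduction}(B) and Lemma~\ref{HS}, some
$H^n_\ell$ contains local coordinates at~$1$. Let $\pi$ be the left regular
representation on this Hilbert space, which we call~$Y$. Then $d\pi$ is
injective and $\|\pi(g)\|\le e^{n\ell(g)}$.

\begin{lm}\label{nucleus}
There is a decomposition $G_0=B\rtimes L$ whose projection
$q\colon G_0\to L$ satisfies $\ell_L(q(g))\lesssim\ell(g)$ on~$G_0$.
\end{lm}

\begin{proof}
Start from any decomposition $G_0=B'\rtimes L$. Write $L=TS$, where
$T\cong(\CC^\times)^d$ is the identity component of the centre of $L$ and
$S$ is connected semisimple. The solvable radical of $G_0$ is
$R=B'\rtimes T$, and $G_0=RS$.

Let $A$ be the closed unital algebra generated by $d\pi(\fr)$; it contains
$\pi(R)$. A Banach algebra generated by a finite-dimensional solvable Lie
algebra is commutative modulo its Jacobson radical (Turovskii; see
\cite[Th.~24.1]{BS} and the proof of \cite[Lem.~2.4]{Ar19}). Hence an
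element of $A$ annihilated by all characters is quasinilpotent. Let
$\Sigma$ be the set of compositions of $\pi|_R$ with characters of~$A$.
Each $\chi\in\Sigma$ is a holomorphic character of $R$, and
\begin{equation}\label{char}
\bigl|\log|\chi(x)|\bigr|\le n\ell(x)\qquad(x\in R).
\end{equation}
The set $\{d\chi:\chi\in\Sigma\}\subset\fr^*$ is bounded. It is
$G_0$-invariant, because conjugation by $\pi(g)$ preserves~$A$. So, for
$\xi\in\fg$, the entire function $z\mapsto d\chi\circ e^{z\ad\xi}|_\fr$ is
bounded and hence constant. Thus $d\chi$ vanishes on $[\fg,\fr]$.

We claim that the forms $d\chi|_\ft$ span $\ft^*$. They take values in
$2\pi i\Z$ on the lattice $\Ker(\exp\colon\ft\to T)$. If they did not span,
they would all vanish at a non-zero point $\zeta$ of this lattice. Then
$a:=d\pi(\zeta)$ would be quasinilpotent and
$0=e^a-1=a(1+a/2!+\cdots)$. The last factor is invertible, so $a=0$,
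contrary to the injectivity of~$d\pi$.

Choose $\chi_1,\dots,\chi_d\in\Sigma$ whose differentials restrict to a
basis of $\ft^*$. Let $\theta\colon\fr\to\ft$ be the projection along
$\bigcap_i\Ker d\chi_i$. It vanishes on $[\fg,\fr]$. As $B'$ is simply
connected, $\theta|_{\fb'}$ integrates to a holomorphic homomorphism
$\Theta\colon B'\to T$, which is invariant under conjugation by~$L$. So
$q(bl):=\Theta(b)l$ is a homomorphism $G_0\to L$ that is the identity
on~$L$. Its kernel $B=\{b\,\Theta(b)^{-1}:b\in B'\}$ lies in $R$ and is
homeomorphic to~$B'$. Hence $G_0=B\rtimes L$ is a decomposition. The
differential of $q|_R$ is $\theta$, so $\chi_i\circ q=\chi_i$ on~$R$. In
view of \eqref{char},
\begin{equation}\label{torus}
\ell_T(q(x))\simeq\sum_i\bigl|\log|\chi_i(q(x))|\bigr|\lesssim\ell(x)
\qquad(x\in R).
\end{equation}

Let $g=xs$ with $x\in R$ and $s\in S$. The polar decomposition of $S$ gives
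$\ell_S(s)\lesssim\log^+\|\Ad_\fs s\|$. Since $\Ad_\fs s$ is the operator
induced by $\Ad g$ on $\fg/\fr\cong\fs$, and $\Ad$ is a representation of
the whole of~$G$, we get $\ell_S(s)\lesssim\ell(g)$. Then
$\ell(x)\le\ell(g)+\ell(s)\lesssim\ell(g)$. Finally, $q(g)=q(x)s$, and
\eqref{torus} gives
$\ell_L(q(g))\lesssim\ell_T(q(x))+\ell_S(s)\lesssim\ell(g)$.
\end{proof}

The next lemma adapts to operators the usual construction of a
cross-section for a subgroup of a unipotent algebraic group.

\begin{lm}\label{slice}
There is a holomorphic map $s\colon B\to E$ such that $s(eb)=e\,s(b)$ for
$e\in E$, $b\in B$, and $\ell_0(s(b))\lesssim\ell(b)$ on~$B$.
\end{lm}

\begin{proof}
Identify $\fe$ with $d\pi(\fe)$. By \eqref{distortion}, for $\eta\in\fe$ the
entire function $z\mapsto e^{z\eta}$ has polynomial growth, so the
operator $\eta$ is nilpotent. By the Poincar\'e--Birkhoff--Witt theorem,
the unital algebra generated by $\fe$ is finite-dimensional. Engel's
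theorem, applied to left multiplications in this algebra, gives $r$ such
that all products of $r$ elements of $\fe$ vanish.

Let $Y_j$ be the common kernel of all products of $j$ elements of $\fe$,
with $Y_j=0$ for $j\le0$. Then $0=Y_0\subset\dots\subset Y_r=Y$ are closed
subspaces. They are $B$-invariant because $E$ is normal. Let $\fn_i$ be the
space of bounded operators mapping $Y_j$ into $Y_{j-i}$ for all~$j$. Then
$$
\fn_i\fn_j\subset\fn_{i+j},\qquad\fn_r=0,\qquad\pi(B)\subset\fn_0,
\qquad\fe\subset\fn_1.
$$
Let $Q_j$ be the orthogonal projection onto $Y_j\ominus Y_{j-1}$. The map
$D(a):=\sum_jQ_jaQ_j$ is a contractive idempotent unital endomorphism of
$\fn_0$ with kernel~$\fn_1$. Hence $v(b):=\pi(b)D(\pi(b^{-1}))$ is a
holomorphic map $B\to1+\fn_1$, and
\begin{equation}\label{unip}
v(eb)=\pi(e)v(b),\qquad\|v(b)\|\le e^{2n\ell(b)}.
\end{equation}

For $1\le i<r$ choose a complement $\fa_i$ to $\fe\cap\fn_{i+1}$ in
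$\fe\cap\fn_i$. By the Hahn--Banach theorem, there is a bounded projection
$P_i\colon\fn_1\to\fa_i$ vanishing on $\fn_{i+1}$. If $y\in1+\fn_1$ and
$\eta\in\fe\cap\fn_i$, then $e^\eta y\equiv y+\eta$ modulo $\fn_{i+1}$.
Therefore
\begin{equation}\label{step}
P_i(e^\eta y-1)=P_i(y-1)+P_i\eta,\qquad
P_j(e^\eta y-1)=P_j(y-1)\quad(j<i).
\end{equation}
Put $Z:=\{y\in1+\fn_1:P_i(y-1)=0\text{ for all }i\}$. We claim that each
$y\in1+\fn_1$ has a unique expression $\pi(\rho(y))z$ with $\rho(y)\in E$
and $z\in Z$. Define
$$
y_1:=y,\qquad\eta_i:=P_i(y_i-1),\qquad y_{i+1}:=e^{-\eta_i}y_i.
$$
By \eqref{step}, $y_r\in Z$, so we can take
$\rho(y)=\exp\eta_1\cdots\exp\eta_{r-1}$. For uniqueness, let $z\in Z$ and
$0\ne\eta\in\fe$, and take the largest $i$ with $\eta\in\fn_i$. Then
$P_i(e^\eta z-1)=P_i\eta\ne0$, so $e^\eta z\notin Z$. As $E=\exp\fe$, the
claim follows.

Uniqueness gives $\rho(\pi(e)y)=e\rho(y)$. The exponential series above
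and the Baker--Campbell--Hausdorff series of $\fe$ are finite. So
$\exp^{-1}\rho(y)$ is a continuous polynomial in $y-1$, and its norm is at
most $C(1+\|y\|)^C$. By \eqref{unip} and \eqref{distortion}, the map
$s:=\rho\circ v$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
We use three times the following consequence of symmetry and
subadditivity (cf.\ \cite[Lem.~4.5]{Ar19}): on any set of pairs $(x,y)$ on
which $\ell(x)\lesssim\ell(xy)$ or $\ell(y)\lesssim\ell(xy)$, we have
$\ell(xy)\simeq\ell(x)+\ell(y)$.

Define $\ell_\Gamma$ by the image of the generating set of $G$, and let
$g_\gamma$ be an element of minimal length in~$\gamma$. For $g\in G_0$ we
have $\ell(g_\gamma)=\ell_\Gamma(\gamma)\le\ell(gg_\gamma)$. Hence
$\ell(gg_\gamma)\simeq\ell(g)+\ell_\Gamma(\gamma)$.

Take the decomposition from Lemma~\ref{nucleus}. On $B\times L$ we have
$\ell(l)\lesssim\ell_L(l)\lesssim\ell(bl)$. Hence
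$\ell(bl)\simeq\ell(b)+\ell_L(l)$.

Take $s$ from Lemma~\ref{slice}. The map $b\mapsto s(b)^{-1}b$ is constant
on the cosets of $E$, so it defines a holomorphic section~$\sigma$. The map
$(e,h)\mapsto e\sigma(h)$ is biholomorphic, with inverse
$b\mapsto(s(b),Eb)$. For $b=e\sigma(h)$, Lemma~\ref{slice} and
\eqref{distortion} give $\ell(e)\lesssim\ell_0(e)\lesssim\ell(b)$. Hence
$\ell(e\sigma(h))\simeq\ell_0(e)+\ell(\sigma(h))$. Minimizing over $e$, we
get $\lambda(h)\simeq\ell(\sigma(h))$. Together these equivalences prove
the theorem.
\end{proof}

\section{The algebra of functions of exponential type}

To pass from length functions to algebras we use a result of Aristov on
tensor products.

\begin{lm}\label{tensor}
Let $\ell_1$ and $\ell_2$ be tame length functions on $G_1$ and $G_2$. Then
$\ell(x,y):=\ell_1(x)+\ell_2(y)$ is tame, and the natural map is a
topological isomorphism
$$
\cO_{[\ell_1]}(G_1)\Ptens\cO_{[\ell_2]}(G_2)\cong
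\cO_{[\ell]}(G_1\times G_2).
$$
\end{lm}

\begin{proof}
Tameness is clear. Put $\omega_i=e^{\ell_i}$. The space $X^n_{\ell_i}$ is
the dual of a Banach completion $\cA_{\omega_i^n}(G_i)$ of $\cO(G_i)'$
\cite[Lem.~2.10]{Ar18}. By \cite[Pr.~5.5(B)]{Ar19}, the isomorphism holds
if the Fr\'echet spaces $\varprojlim_n\cA_{\omega_i^n}(G_i)$ are nuclear.
For $n'$ large compared with $n$, the inclusion
$X^n_{\ell_i}\to X^{n'}_{\ell_i}$ factors through a product of two
Hilbert--Schmidt operators (Lemma~\ref{HS}), so it is nuclear. Its adjoint
is then nuclear, and the linking map
$\cA_{\omega_i^{n'}}(G_i)\to\cA_{\omega_i^n}(G_i)$, a restriction of that
adjoint, is absolutely summing. Thus the projective limit is nuclear.
\end{proof}

By Proposition~\ref{reduction}(A), the following theorem describes
$\cO_{exp}(G)$ for every compactly generated complex Lie group. Algebras
of regular functions carry the strongest locally convex topology.

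\begin{thm}\label{main}
Let $G$ be a compactly generated complex Lie group with
$\Lambda(G)=\{1\}$, and let $E$ be the exponential radical of~$G_0$. Take
$G_0=B\rtimes L$ and $\tau$ as in Theorem~\ref{length}, and $\lambda$ as
in~\eqref{lambda}.

\emph{(A)} The map $\tau$ induces a topological isomorphism of algebras
$$
\cO_{exp}(G)\cong
\cR(E)\Ptens\cO_{[\lambda]}(B/E)\Ptens\cR(L)\Ptens\cO_{exp}(G/G_0).
$$

\emph{(B)} On the simply connected nilpotent group $B/E$ there is a smooth
strictly psh length function $\phi$ with compact balls such that
$\cO_{[\lambda]}(B/E)=\cO_{[\phi]}(B/E)$. This algebra is dense in
$\cO(B/E)$.
\end{thm}

\begin{proof}
(A) By Theorem~\ref{length}, composition with $\tau$ identifies
$\cO_{exp}(G)=\cO_{[\ell]}(G)$ with the algebra associated with
$\ell_0+\lambda+\ell_L+\ell_\Gamma$ on the direct product
$E\times B/E\times L\times\Gamma$. The last three summands are tame by
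Lemma~\ref{tame}, and $\ell_0$ is tame because $E$ has polynomial volume
growth. So Lemma~\ref{tensor} applies. It remains to recall that
$\cO_{[\ell_0]}(E)=\cR(E)$ and $\cO_{exp}(L)=\cR(L)$ as locally convex
algebras \cite[Lem.~5.6, Th.~5.9]{Ar19}.

(B) Since $\ell\circ\sigma\simeq\lambda$, composition with $\sigma$ maps
$\cO_{[\ell]}(G)$ to $\cO_{[\lambda]}(B/E)$. The section $\sigma$ is an
immersion and $\ell$ is ample, so $\lambda$ is ample. Apply
Theorems~\ref{psh} and~\ref{envell} to~$\lambda$.
\end{proof}

\begin{rem}
Let $G$ be connected. Then every decomposition satisfies
Lemma~\ref{nucleus}, because $\ell_L\circ q$ is a length function on~$G$.
Moreover, $B/E$ is a direct factor of $G/E$ \cite[Th.~3.14]{Ar19}, so
$\lambda\simeq\ell_{B/E}$. Thus Theorem~\ref{main} reduces to \eqref{old}.
In general, $\lambda$ records the distortion of $G_0$ in $G$ and is not
determined by $G_0$; see the examples below.
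\end{rem}

The computation of the envelope does not require compact generation.

\begin{thm}\label{envelope}
Let $G$ be a complex Lie group with at most countably many components.

\emph{(A)} The group $G/\Lambda(G)$ is Stein, and
$\cO_{exp}(G)\to\cO(G/\Lambda(G))$ is an Arens-Michael envelope.

\emph{(B)} The subgroup $\Lambda(G)$ is connected.
\end{thm}

\begin{proof}
(A) By Proposition~\ref{reduction}, we may assume that $\Lambda(G)=\{1\}$,
and then $G$ is Stein. Moreover, $\cO_{exp}(G)$ is the union of the
directed family of algebras $\cO_{[\ell]}(G)$ with $\ell$ tame and ample.
Each of them is dense in $\cO(G)$ by Theorem~\ref{envell}.

Let $p$ be a continuous submultiplicative prenorm on $\cO_{exp}(G)$. By the
same theorem, its restriction to $\cO_{[\ell]}(G)$ extends to a continuous
prenorm $p_\ell$ on $\cO(G)$. If $\ell\le\ell'$, then $p_\ell$ and
$p_{\ell'}$ agree on a dense subspace and so coincide. Hence $p_\ell$ does
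not depend on $\ell$, and it extends~$p$. Conversely, the prenorms
$|\cdot|_K$ with $K$ compact are continuous and submultiplicative on
$\cO_{exp}(G)$. So the continuous submultiplicative prenorms define the
topology induced from $\cO(G)$, and the completion is $\cO(G)$.

(B) Let $\Lambda_0$ be the identity component of $\Lambda(G)$ and
$G':=G/\Lambda_0$. Then $\Lambda(G')=\Lambda(G)/\Lambda_0$ is discrete. By
Proposition~\ref{reduction} and Theorem~\ref{envell}, $G'$ is Stein and
$\cO_{exp}(G')$ is dense in $\cO(G')$. So functions of exponential type
separate the points of~$G'$. They are constant on $\Lambda(G')$, which is
therefore trivial.
\end{proof}

For connected groups, part~(B) is known \cite[Pr.~6]{ArLin}.

In \cite{Ar21}, the holomorphic dual $H^\bullet$ of a nuclear Fr\'echet
Arens-Michael Hopf algebra $H$ is the Arens-Michael envelope of its strong
dual. If $H^\bullet$ is a Fr\'echet space and the canonical map
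$H^{\bullet\bullet}\to H$ is a topological isomorphism, then $H$ is called
\emph{holomorphically reflexive}. The strong dual of $\cO_{exp}(G)$ is
denoted by $\cA_{exp}(G)$. We can now confirm Conjectures~1.5 and~1.6 of
[ibid.].

\begin{co}
Let $G$ be a compactly generated complex Lie group.

\emph{(A)} If $G$ is Stein, then $\cO(G)$ is holomorphically reflexive if
and only if $\Lambda(G)=\{1\}$.

\emph{(B)} $\cA_{exp}(G)$ is holomorphically reflexive.
\end{co}

\begin{proof}
By \cite[Pr.~3.6]{Ar21}, $\cO(G)$ is holomorphically reflexive if and only
if $\cO_{exp}(G)\to\cO(G)$ is an Arens-Michael envelope. This holds when
$\Lambda(G)=\{1\}$ by Theorem~\ref{envelope}. Conversely, if it holds and
$G$ is Stein, then $\cO_{exp}(G)$ separates points, so $\Lambda(G)=\{1\}$.
That (A) implies (B) is shown in [ibid.]; see the sentence preceding
Conjecture~1.6 there. Explicitly,
$\cA_{exp}(G)^\bullet\cong\cO(G/\Lambda(G))$, and the holomorphic dual of
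the latter is $\cA_{exp}(G/\Lambda(G))\cong\cA_{exp}(G)$.
\end{proof}

Our method also shows that a single representation controls all functions
of exponential type.

\begin{co}
A compactly generated complex Lie group $G$ has a holomorphic
representation $\pi$ in a Hilbert space such that $\Ker\pi=\Lambda(G)$ and
$$
\cO_{exp}(G)=\{f\in\cO(G):\ |f(g)|\le C\|\pi(g)\|^k
\text{ for some $C,k$ and all $g$}\}.
$$
\end{co}

\begin{proof}
We may assume that $\Lambda(G)=\{1\}$. Use the notation of
Section~\ref{secpre} for a word length function, and let $\pi$ be the left
regular representation on~$H^m$. If $\pi(g)=1$, then, by Lemma~\ref{factor}
and induction, $g$ acts trivially on every $H^k$. Since $\cO_{exp}(G)$
separates points, $g=1$.

Let $K_k(x)$ be the squared norm of evaluation at $x$ on $H^k$.
Lemma~\ref{factor} gives $K_{k+1}\le C_0^2K_kK_m$ for $k\ge m$. Also,
$K_m(g^{-1})\le K_m(1)\|\pi(g)\|^2$. So, for every $f\in\cO_{exp}(G)$, the
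function $g\mapsto f(g^{-1})$ satisfies a bound of the stated form. As
$\cO_{exp}(G)$ is stable under inversion, this proves one inclusion. The
other holds because $\|\pi(\cdot)\|$ is a submultiplicative weight.
\end{proof}

Three examples show the role of the choices and hypotheses made above.

\begin{exm}\label{exchoice}
Let $G=(\CC\rtimes\Z)\times\CC^\times$, where the generator of $\Z$ acts on
$\CC$ by multiplication by~$2$. This group is linear,
$G_0=\CC\times\CC^\times$, $E=\{1\}$, and
$\ell(z,w)\simeq\log(1+|z|)+\bigl|\log|w|\bigr|$ on~$G_0$. With
$B=\CC\times\{1\}$ we get
$$
\cO_{exp}(G)\cong\cR(\CC)\Ptens\cR(\CC^\times)\Ptens\cO_{exp}(\Z).
$$
The subgroup $\{(z,e^z):z\in\CC\}$ also gives a decomposition of~$G_0$. But
the corresponding projection onto $L$ is $we^{-z}$, which is not the
restriction of a function of exponential type on~$G$.
\end{exm}

\begin{exm}\label{exhall}
We use a central extension of $\Z\wr\Z$ of the kind introduced by P.~Hall.
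Let $W$ be the free abelian group with basis $(\delta_i)_{i\in\Z}$. Define a
group law on $\CC\times W$ by
$$
(z,x)(z',x'):=\Bigl(z+z'+\sum_{i<j}e^{(j-i)^2}x_ix'_j,\ x+x'\Bigr).
$$
The shift $t\colon\delta_i\mapsto\delta_{i+1}$ induces an automorphism. Let
$G$ be the corresponding semidirect product with~$\Z$. It is generated by
$t$, $a:=(0,\delta_0)$, and the unit disc in $G_0=\CC$.

The cocycle is real, so $\operatorname{Im}z$ is a homomorphism $G\to\R$.
Hence the functions $e^{icz}$ with $c\in\R$ are of exponential type.
Together with the characteristic functions of the components they separate
points. Thus $\Lambda(G)=\{1\}$ and
$$
\cO_{exp}(G)\cong\cO_{[\lambda]}(\CC)\Ptens\cO_{exp}(\Z\wr\Z).
$$
For $k\ge1$, the commutator of $a$ and $t^kat^{-k}$ is the point $e^{k^2}$
of $G_0$, so $\lambda(e^{k^2})\le4k+4$. Every $f\in\cO_{[\lambda]}(\CC)$
therefore satisfies $|f(e^{k^2})|\le Ce^{Ck}$, and $\cO_{[\lambda]}(\CC)$
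contains no non-constant polynomial. Nevertheless, $\cO(G)$ is
holomorphically reflexive.
\end{exm}

\begin{exm}\label{exsym}
Let $G$ be the group of all permutations of $\N$ with the discrete
topology. Every length function on $G$ is bounded \cite{Be}. So
$\cO_{exp}(G)$ is the Banach algebra of bounded functions and is its own
envelope. On the other hand, the regular representation shows that
$\Lambda(G)=\{1\}$. Thus Theorem~\ref{envelope}(A) fails for some groups
with uncountably many components.
\end{exm}

\begin{thebibliography}{99}

\bibitem{Ak08} S.~S.~Akbarov, \emph{Holomorphic functions of exponential
type and duality for Stein groups with algebraic connected component of
identity}, Fundam. Prikl. Mat. 14:1 (2008), 3--178; arXiv:0806.3205.

\bibitem{Ak20} S.~S.~Akbarov, \emph{Holomorphic duality for countable
discrete groups}, arXiv:2009.03372.

\bibitem{AN} W.~Arendt, N.~Nikolski, \emph{Vector-valued holomorphic
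functions revisited}, Math. Z. 234 (2000), 777--805.

\bibitem{Ar18} O.~Yu.~Aristov, \emph{Arens-Michael envelopes of nilpotent
Lie algebras, holomorphic functions of exponential type, and homological
epimorphisms}, arXiv:1810.13213.

\bibitem{Ar19} O.~Yu.~Aristov, \emph{Holomorphic functions of exponential
type on connected complex Lie groups}, J. Lie Theory 29:4 (2019),
1045--1070; arXiv:1903.08080.

\bibitem{Ar21} O.~Yu.~Aristov, \emph{On holomorphic reflexivity conditions
for complex Lie groups}, Proc. Edinb. Math. Soc. 64 (2021); cited by the
numbering of arXiv:2002.03617.

\bibitem{ArLF} O.~Yu.~Aristov, \emph{Holomorphic reflexivity for locally
finite and profinite groups: the abelian and general cases},
arXiv:2112.14841.

\bibitem{ArLin} O.~Yu.~Aristov, \emph{The structure of the linearizer of a
connected complex Lie group}, Sibirsk. Mat. Zh. 64:2 (2023), 276--280;
arXiv:2203.04145.

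\bibitem{ArLen} O.~Yu.~Aristov, \emph{Length functions exponentially
distorted on subgroups of complex Lie groups}, arXiv:2208.12667.

\bibitem{ArSm} O.~Yu.~Aristov, \emph{Decomposition of the algebra of
analytic functionals on a connected complex Lie group and its completions
into iterated analytic smash products}, Algebra i Analiz 36:4 (2024), 1--37;
arXiv:2209.04192.

\bibitem{ArDen} O.~Yu.~Aristov, \emph{On density of polynomials in algebra
of holomorphic functions of exponential type on linear Lie group}, Ufa
Math. J. 16:2 (2024), 76--80.

\bibitem{BS} D.~Belti\c t\u a, M.~\c Sabac, \emph{Lie algebras of bounded
operators}, Birkh\"auser, 2001.

\bibitem{Be} G.~M.~Bergman, \emph{Generating infinite symmetric groups},
Bull. London Math. Soc. 38 (2006), 429--440.

\bibitem{De} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry},
International Press, 2012.

\bibitem{Fi1} S.~Finski, \emph{On the metric structure of section ring},
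arXiv:2209.03853.

\bibitem{Fi2} S.~Finski, \emph{Submultiplicative norms and filtrations on
section rings}, arXiv:2210.03039.

\bibitem{HP} U.~Haagerup, A.~Przybyszewska, \emph{Proper metrics on locally
compact groups, and proper affine isometric actions on Banach spaces},
arXiv:math/0606794.

\bibitem{HN} J.~Hilgert, K.-H.~Neeb, \emph{Structure and geometry of Lie
groups}, Springer, 2011.

\bibitem{Ho67} L.~H\"ormander, \emph{Generators for some rings of analytic
functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem{MM} Y.~Matsushima, A.~Morimoto, \emph{Sur certains espaces fibr\'es
holomorphes sur une vari\'et\'e de Stein}, Bull. Soc. Math. France 88 (1960),
137--155.

\bibitem{Mo} A.~Morimoto, \emph{Non-compact complex Lie groups without
non-constant holomorphic functions}, Proceedings of the Conference on
Complex Analysis, Springer, 1965, 256--272.

\end{thebibliography}

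\end{document}
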